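\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{quest}{Question}

\newcommand{\pp}{\mathfrak p}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cc}{\mathfrak c}
\newcommand{\fin}{\mathtt{Fin}}
\newcommand{\PP}{\mathcal P}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\rL}{\mathrm L}
\newcommand{\Lim}{\operatorname{\underline{Lim}}}
\newcommand{\cp}[1]{\mathrm C_p(#1)}
\newcommand{\cat}{{}^\frown}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\GV}{\mathbf V}
\newcommand{\bP}{\mathbb P}
\newcommand{\bM}{\mathbb M}

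\title{The Gerlits--Nagy problem when $\pp<\cc$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S.~Bardyla, J.~\v Supina and L.~Zdomskyy constructed a $\delta$-set that is not a $\gamma$-set under $\pp=\cc$, and a $\pi$-set that is not a $\delta$-set under CH. We obtain both examples, and $\delta$-sets of every countable rank, from one assumption that follows from $\pp=\cc$ and also from $\dd=\omega_1$. The first example also follows from $\diamondsuit(\bb)$, so it exists in the Cohen, random, Sacks and Miller models. The equality $\pp=\bb$ does not suffice: consistently, it holds and $\cp X$ is Fr\'echet--Urysohn whenever it has the Pytkeev property. For this we prove in ZFC that all finite powers of a $\pi$-set of reals are Hurewicz and Rothberger, which settles a problem of B.~Tsaban and L.~Zdomskyy.
\end{abstract}

\section{Introduction}

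We study the gap between the Fr\'echet--Urysohn property and its weakenings for the space $\cp X$ of continuous real-valued functions on a Tychonoff space $X$, with the topology of pointwise convergence. These local properties translate into covering properties of $X$. J.~Gerlits and Zs.~Nagy \cite{GN} proved that $\cp X$ is Fr\'echet--Urysohn exactly when $X$ has property $\gamma$, and introduced the formally weaker property $\delta$. By results of M.~Sakai \cite{Sa03,Sa06} (see also \cite{ST}), $\cp X$ has the Pytkeev property exactly when $X$ has property $\pi$, and
\[
\gamma\longrightarrow\delta\longrightarrow\pi .
\]
In the Laver model, each of these properties characterizes the countable sets of reals \cite{ST}. Separating them therefore requires an additional axiom.

The strongest separation results known to us are due to S.~Bardyla, J.~\v Supina and L.~Zdomskyy \cite{BSZ}. They constructed a $\delta$-set that is not a $\gamma$-set under $\pp=\cc$, and they report an independent solution by J.~He under CH. Under CH they also separated $\pi$ from $\delta$ and distinguished the levels of a hierarchy of $\delta$-sets. Their recursions have length $\cc$. For the mere existence of an uncountable $\gamma$-set much less is needed. T.~Orenshtein and B.~Tsaban \cite{OT} obtained one from $\pp=\bb$, and hence in the Cohen, random, Sacks and Miller models, where $\pp<\cc$. We show that $\delta$ differs from $\gamma$ in all four models, but that this does not follow from $\pp=\bb$.

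The paper is arranged as follows. Section~\ref{S-diamond} contains a short construction of a $\delta$-set that is not a $\gamma$-set from $\diamondsuit(\bb)$, and can be read on its own. Section~\ref{S-trees} prepares the main construction, which is carried out in Section~\ref{S-main} under the assumption
\begin{equation}\tag{$*$}
\text{for every cardinal $\lambda<\pp$, the set ${}^\lambda\omega$, ordered pointwise, has cofinality at most $\pp$.}
\end{equation}
This assumption follows from $\pp=\cc$, because $2^\lambda\le\cc$ for $\lambda<\pp$. It also follows from $\dd=\omega_1$, so it holds in the random and Sacks models and is strictly weaker than $\pp=\cc$. Theorem~\ref{main} derives from $(*)$ a $\delta$-set of each rank $\rho$ with $2\le\rho<\omega_1$, and a $\pi$-set that is not a $\delta$-set. It thus strengthens both Theorem~3.1 and Theorem~6.8 of \cite{BSZ}. Under $\dd=\omega_1$ it also gives a $\delta$-set with no countable rank, answering \cite[Question~8]{BSZ} consistently in the negative.

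In Section~\ref{S-hur} we prove in ZFC that $\pi$-sets of reals are Hurewicz and Rothberger in all finite powers, and that they are preserved by adding a Cohen real. This answers Questions~6(3) and~7 of \cite{BSZ}. In Section~\ref{S-model} we use it to build a model of $\pp=\bb$ in which all three properties coincide. We end with the cases that remain open.

Our positive results rely on the analysis of $\omega$-covers by F.~Galvin and A.~Miller \cite{GM} and on its refinement in \cite{OT}. Splitting a sequence of intervals into infinitely many pieces, so that each point omits almost all intervals in most pieces, is an idea from \cite{BSZ}. Other borrowed ideas are credited where they are used. Topological notions are defined as they are needed, and we follow \cite{Bl} for cardinal characteristics.

\section{A $\delta$-set that is not a $\gamma$-set in the Cohen and Miller models}\label{S-diamond}

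We identify $\PP(\omega)$ with the Cantor space $2^\omega$ and write $\fin$ for the family of finite subsets of $\omega$. ``Almost all'' means all but finitely many. A family $\V$ of proper subsets of $X$ is an \emph{$\omega$-cover} if each finite subset of $X$ lies in a member of $\V$, and hence in infinitely many members. Every open $\omega$-cover of a subspace of $2^\omega$ has a countable $\omega$-subcover.

Let $\Lim_nV_n$ be the set of points belonging to almost all $V_n$. Put $\rL^0(\V)=\V$, and for $0<\rho<\omega_1$ let $\rL^\rho(\V)$ consist of all sets $\Lim_nW_n$ with $W_n\in\bigcup_{\eta<\rho}\rL^\eta(\V)$. These families increase with $\rho$. A space $X$ is
\begin{itemize}
\item a \emph{$\gamma$-set} if $X\in\rL^1(\V)$ for every open $\omega$-cover $\V$;
\item a \emph{$\delta$-set} if for every open $\omega$-cover $\V$ there is $\rho<\omega_1$ with $X\in\rL^\rho(\V)$;
\item a \emph{$\pi$-set} if it is zero-dimensional and every clopen $\omega$-cover has infinite subfamilies $\V_l$, $l\in\omega$, such that $\{\bigcap\V_l:l\in\omega\}$ is an $\omega$-cover.
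\end{itemize}
The \emph{rank} of a $\delta$-set $X$ is the least $\rho<\omega_1$ such that $X\in\rL^\rho(\V)$ for all open $\omega$-covers $\V$, if there is one. The $\delta$-sets that have a rank are called $\delta'$-sets in \cite{BSZ}.

\begin{problem}[J.~Gerlits--Zs.~Nagy]
Does property $\delta$ imply property $\gamma$?
\end{problem}

The principle $\diamondsuit(\bb)$ of J.~Moore, M.~Hru\v s\'ak and M.~D\v zamonja \cite{MHD} says the following. If $F\colon 2^{<\omega_1}\to{}^\omega\omega$ is Borel on each level $2^\alpha$, then there are $g_\alpha\in{}^\omega\omega$, $\alpha<\omega_1$, such that $\{\alpha:g_\alpha\not\le^*F(f\res\alpha)\}$ is stationary for each $f\in2^{\omega_1}$. It holds in the Cohen and Miller models \cite[Section~6]{MHD}.

\begin{theorem}[$\diamondsuit(\bb)$]\label{diamond}
There is a $\delta$-set $X\subseteq\PP(\omega)$ of rank $2$. In particular, $X$ is not a $\gamma$-set.
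\end{theorem}

A family $X\subseteq\PP(\omega)$ has the \emph{finite union property} (FUP) if no finite union of its members is cofinite. If $\fin\subseteq X$ has FUP, then the sets
\[
V_n=\{x\in X:n\notin x\}
\]
form an open $\omega$-cover. If $X$ is moreover a $\gamma$-set, then some infinite set is almost disjoint from all members of $X$. We shall take $X$ to be the ring of sets generated by $\fin$ and a maximal almost disjoint family. Maximality is secured as in the proof in \cite{MHD} that $\diamondsuit(\bb)$ implies $\mathfrak a=\omega_1$.

\begin{proof}[Proof of Theorem~\ref{diamond}]
For $\omega\le\alpha<\omega_1$ fix a bijection $e_\alpha\colon\omega\to\alpha$. Given subsets $\langle a_\beta:\beta<\alpha\rangle$ of $\omega$, let $R^\alpha_j$ be the finite ring of sets generated by $\{a_\beta:\beta\in e_\alpha[j]\}$, and let $u^\alpha_j$ be its largest element.

A \emph{task} is either an infinite set $c\subseteq\omega$ or a sequence $\langle O_l:l\in\omega\rangle$ of open subsets of $\PP(\omega)$. An interval $[n,m)$ \emph{settles} the task at $j$ if, respectively,
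\begin{itemize}
\item $c\cap[n,m)\not\subseteq u^\alpha_j$;
\item a single $O_l$ contains every $x\subseteq\omega$ that agrees on $[n,m)$ with a member of $R^\alpha_j$.
\end{itemize}
This remains true when $m$ is increased. Let $H(n)$ be the least $m>n$ such that $[n',m)$ settles the task at $j$ whenever $j\le n'\le n$. If $H$ is total, it is nondecreasing.

Code a sequence $\langle a_\beta:\beta<\omega_1\rangle$ together with a task by an element $f\in2^{\omega_1}$, in such a way that for club many $\alpha$ the restriction $f\res\alpha$ codes $\langle a_\beta:\beta<\alpha\rangle$ and the task. At such levels let $F(f\res\alpha)=H\circ H$ if $H$ is total. Let $F$ be the zero function in all other cases. Then $F$ is Borel on each level. Take $\langle g_\alpha:\alpha<\omega_1\rangle$ from $\diamondsuit(\bb)$. We may assume that each $g_\alpha$ is increasing.

Let $\{a_n:n<\omega\}$ be a partition of $\omega$ into infinite sets. For $\alpha\ge\omega$ we shall choose a set $N_\alpha=\{0=n^\alpha_0<n^\alpha_1<\cdots\}$ and put
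\[
E^\alpha_k=[n^\alpha_k,n^\alpha_{k+1}),\qquad a_\alpha=\bigcup_{k\in\omega}(E^\alpha_k\setminus u^\alpha_k).
\]
Then $a_\alpha\cap a_\beta$ is finite for all $\beta<\alpha$. Call a set $x$ \emph{$\alpha$-measurable above $m$} if, whenever $n^\alpha_j\ge m$, the set $x\cap E^\alpha_j$ belongs to the algebra of subsets of $E^\alpha_j$ generated by the traces of members of $R^\alpha_j$. Call $x$ \emph{$\alpha$-measurable} if this holds for some $m$. The $\alpha$-measurable sets form an algebra containing $\fin$ and all $a_\beta$ with $\beta\le\alpha$. We maintain the condition
\begin{equation}\label{coh}
N_\alpha\subseteq^*N_\beta\ \text{ and }\ a_\alpha\text{ is $\beta$-measurable}\qquad(\omega\le\beta<\alpha).
\end{equation}
At stage $\alpha$, the earlier instances of \eqref{coh} allow us to choose $n^\alpha_k$, $k\ge1$, so that
\begin{enumerate}
\item[(i)] $n^\alpha_k\ge g_\alpha(n^\alpha_{k-1})$;
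\item[(ii)] for each infinite $\beta\in e_\alpha[k]$, we have $n^\alpha_k\in N_\beta$, and $u^\alpha_k$ is $\beta$-measurable above $n^\alpha_k$.
\end{enumerate}
To check \eqref{coh}, let $\beta\in e_\alpha[k_0]$ be infinite. Every $E^\beta_j$ above $n^\alpha_{k_0}$ lies in a single $E^\alpha_k$ with $k\ge k_0$, and then $a_\alpha\cap E^\beta_j=E^\beta_j\setminus u^\alpha_k$. So \eqref{coh} follows from (ii).

Let $X$ be the ring generated by $\fin$ and all the $a_\alpha$. Each member of $X$ is almost equal to a finite union of $a_\alpha$'s, so it is almost disjoint from almost all $a_\alpha$. In particular, $X$ has FUP.

\begin{claim}\label{guess}
Suppose that, for a given task, $H$ is total at every infinite $\alpha$. Then for uncountably many $\alpha$ there are infinitely many $k$ such that $E^\alpha_k$ settles the task at $k$.
\end{claim}
\begin{proof}
For stationarily many $\alpha$ we have $g_\alpha\not\le^*H\circ H$. Fix one and write $n_k=n^\alpha_k$. Since $k\le n_k$, it suffices to show that $n_{k+1}\ge H(n_k)$ infinitely often. Otherwise, for large $k$ and $n\in E^\alpha_k$,
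\[
g_\alpha(n)\le g_\alpha(n_{k+1})\le n_{k+2}<H(n_{k+1})\le H(H(n_k))\le H(H(n)),
\]
a contradiction.
\end{proof}

If an infinite $c$ were almost disjoint from all $a_\alpha$, Claim~\ref{guess} would apply to $c$ and give an $\alpha$ with $c\cap a_\alpha$ infinite. Thus $X$ is not a $\gamma$-set.

Now let $\V=\{O_l\cap X:l\in\omega\}$ be an $\omega$-cover, with each $O_l$ open in $\PP(\omega)$. For all $\alpha,j,n$, the finite set $\{(r\setminus n)\cup t:r\in R^\alpha_j,\ t\subseteq n\}\subseteq X$ lies in some $O_l$. By openness, $[n,m)$ settles the task $\langle O_l:l\in\omega\rangle$ at $j$ for large $m$. So Claim~\ref{guess} applies. Take $\alpha$ as in the claim, and for each of the infinitely many good $k$ choose $W_k\in\V$ containing all $x\in X$ that agree on $E^\alpha_k$ with a member of $R^\alpha_k$. Let $M_\alpha=\Lim_kW_k\in\rL^1(\V)$.

Suppose that $x\in X$ and $x\cap a_\alpha$ is finite. Then $x$ is $\alpha$-measurable, and $x\cap E^\alpha_k\subseteq u^\alpha_k$ for almost all $k$. Hence $x$ agrees on $E^\alpha_k$ with a member of $R^\alpha_k$ for almost all $k$, and $x\in M_\alpha$. For distinct ordinals $\alpha_n$ given by the claim we conclude that $X=\Lim_nM_{\alpha_n}\in\rL^2(\V)$.
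\end{proof}

\section{Well-founded trees and interval partitions}\label{S-trees}

This section collects three lemmas for the main construction. Trees are nonempty subsets of $\omega^{<\omega}$ closed under initial segments. In a well-founded tree the leaves have rank $0$, and the rank of the tree is the rank of its root $\emptyset$.

Let $C=\omega^{\le\omega}$, with the topology generated by the cones $[s]=\{z\in C:s\subseteq z\}$, $s\in\omega^{<\omega}$, and their complements. This is a compact metrizable space, and every cone is a copy of it. A sequence in $C\setminus\{s\}$ converges to $s\in\omega^{<\omega}$ exactly when its terms eventually extend nodes $s\cat i_m$ with $i_m\to\infty$. We write $Z^{(\xi)}$ for the $\xi$-th Cantor--Bendixson derivative of $Z$.

For $0<\xi<\omega_1$ fix a nondecreasing sequence of ordinals $\xi(n)<\xi$ with $\sup_n(\xi(n)+1)=\xi$. Put $S_0=\{\emptyset\}$ and $S_\xi=\{\emptyset\}\cup\{n\cat s:n\in\omega,\ s\in S_{\xi(n)}\}$. This tree has rank $\xi$, and each node that is not a leaf has all its immediate successors in it. For $g\colon\omega^{<\omega}\to\omega$ let
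\[
B(\xi,g)=\{s: s\text{ is a leaf of }S_\xi\text{ and }s(i)\ge g(s\res i)\text{ for all }i<|s|\}.
\]
Increasing $g$ makes this set smaller.

\begin{lemma}\label{barrier}
\begin{enumerate}
\item[(1)] Given finitely many sets $B(\xi_l,g_l)$ and $m\in\omega$, there is a nonempty $t\in\omega^{<\omega}$ with $t(0)\ge m$ that extends a member of each of them.
\item[(2)] If $Z\subseteq C$ is compact and $Z^{(\xi)}=\emptyset$, then there is $g$ such that $Z\cap[s]=\emptyset$ for all $s\in B(\xi,g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $z\in{}^\omega\omega$ with $z(i)\ge m$ and $z(i)\ge g_l(z\res i)$ for all $i,l$. It passes through a leaf of each $S_{\xi_l}$, so a long initial segment of $z$ works.

(2) We use induction, the case $\xi=0$ being trivial. If $\xi>0$, then by compactness $Z^{(\eta)}$ is finite for some $\eta<\xi$. For all $n$ from some $n_0$ on, $\xi(n)\ge\eta$ and $[\langle n\rangle]$ misses $Z^{(\eta)}$, so $(Z\cap[\langle n\rangle])^{(\xi(n))}=\emptyset$. Put $g(\emptyset)=n_0$ and apply the inductive hypothesis inside each of these cones.
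\end{proof}

The next lemma makes fewer than $\pp$ maps continuous at once.

\begin{lemma}\label{thin}
Let $T$ be a well-founded tree of rank $r$, let $\D$ be a free ultrafilter on $\omega$, and let $z_\beta\colon T\to C$ for $\beta<\alpha$, where $\alpha<\pp$. Suppose that each $v\in T$ that is not a leaf satisfies
\[
\{i:v\cat i\in T\}\in\D\quad\text{and}\quad z_\beta(v)=\D\text{-}\lim_i z_\beta(v\cat i)\ \text{ for all }\beta<\alpha.
\]
Then there is a tree $T'\subseteq T$ such that each $v\in T'$ is a leaf of $T$ or has infinitely many immediate successors in $T'$, and each $z_\beta[T']$ is compact with empty $(r+1)$-th derivative.
\end{lemma}
\begin{proof}
Fix a metric $d$ on $C$ and an injection $\#\colon T\to\omega$. Let $v$ be a node that is not a leaf. Since $\alpha<\pp$, there is an infinite $I_v\subseteq\{i:v\cat i\in T\}$ along which $z_\beta(v\cat i)\to z_\beta(v)$ for all $\beta<\alpha$. Choose $f_\beta(v)$ such that
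\[
d(z_\beta(v\cat i),z_\beta(v))<2^{-\#v}\qquad(i\in I_v,\ i\ge f_\beta(v)).
\]
Since $\alpha<\bb$, there is $f$ such that, for each $\beta$, we have $f_\beta(v)\le f(v)$ for almost all $v$. Build $T'$ from the root by keeping the successors $v\cat i$ with $i\in I_v$ and $i\ge f(v)$.

As a well-founded tree, $T'$ is closed in $C$. By induction, its $\eta$-th derivative contains only nodes of rank at least $\eta$, so its $(r+1)$-th derivative is empty.

We check that $z_\beta$ is continuous on $T'$. Let $v_m\in T'$ extend $v\cat i_m$, where $i_m\to\infty$. For large $m$, none of the finitely many nodes $u$ with $f_\beta(u)>f(u)$ extends $v\cat i_m$. Summing along the path from $v\cat i_m$ to $v_m$ gives
\[
d(z_\beta(v_m),z_\beta(v\cat i_m))\le\sum\{2^{-\#u}:v\cat i_m\subseteq u\in T\}\longrightarrow0.
\]
Thus $z_\beta(v_m)\to z_\beta(v)$. It remains to recall that $\varphi[K]^{(\eta)}\subseteq\varphi[K^{(\eta)}]$ for every continuous map $\varphi$ between compact metrizable spaces.
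\end{proof}

An interval partition $P$ of $\omega$ \emph{dominates} an interval partition $Q$ if almost every interval of $P$ contains an interval of $Q$. Fewer than $\bb$ partitions are dominated by a single one, and there is a dominating family of $\dd$ partitions \cite[Theorem~2.10]{Bl}.

Fix $\tau\colon\omega\to\omega^{<\omega}$ that takes each value infinitely often and satisfies $\tau(k)=\langle0\rangle$ for even $k$. For a partition $P_\beta=\{E^\beta_k:k\in\omega\}$, enumerated increasingly, put
\[
Y^\beta_s=\bigcup\{E^\beta_k:s\subseteq\tau(k)\}\qquad(s\in\omega^{<\omega}).
\]
Each $Y^\beta_s$ contains infinitely many intervals of $P_\beta$. These sets decrease as $s$ is extended, and they are disjoint for incomparable $s$.

\begin{lemma}[$\pp=\dd$]\label{scale}
There are interval partitions $P_\beta$ and infinite sets $D_\beta$, $\beta<\pp$, such that:
\begin{enumerate}
\item[(1)] every interval partition is dominated by $P_\beta$ for all sufficiently large $\beta$;
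\item[(2)] if $\alpha\le\beta_1<\dots<\beta_l$, then $Y^{\beta_1}_{\langle0\rangle}\cap\dots\cap Y^{\beta_l}_{\langle0\rangle}$ contains infinitely many intervals of $P_\alpha$;
\item[(3)] $D_\beta$ meets almost all intervals of $P_\beta$, and $D_\beta\subseteq^*Y^\eta_{\langle1\rangle}$ for all $\eta<\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\{Q_\beta:\beta<\pp\}$ be a dominating family. Put $D_0=\omega$ and $D_{\beta+1}=D_\beta\cap Y^\beta_{\langle1\rangle}$, and take pseudointersections at limit stages. Given $D_\beta$, let $P_\beta$ dominate all $Q_\eta$ with $\eta\le\beta$, all $\{E^\eta_{2k}\cup E^\eta_{2k+1}:k\in\omega\}$ with $\eta<\beta$, and a partition whose intervals all meet $D_\beta$. Then $D_{\beta+1}$ is infinite, and (1) and (3) hold.

For (2), start with a sufficiently distant even-indexed interval of $P_{\beta_l}$. It contains an even-indexed interval of $P_{\beta_{l-1}}$, and so on down to $P_{\beta_1}$. The last interval is, or contains, an interval of $P_\alpha$.
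\end{proof}

\section{$\delta$-sets of every rank, and a $\pi$-set that is not a $\delta$-set}\label{S-main}

\begin{problem}[M.~Sakai \cite{Sa06}]
Does property $\pi$ imply property $\delta$?
\end{problem}

\begin{problem}[S.~Bardyla--J.~\v Supina--L.~Zdomskyy \cite{BSZ}]
Does every $\delta$-set have a rank?
\end{problem}

The first of these was answered negatively under CH in \cite{BSZ}. The following is our main result.

\begin{theorem}\label{main}
Assume $(*)$; for instance, assume $\pp=\cc$ or $\dd=\omega_1$. Then there are subspaces of $\PP(\omega)$ of cardinality $\pp$ of the following kinds:
\begin{enumerate}
\item[(1)] for each $2\le\rho<\omega_1$, a $\delta$-set of rank exactly $\rho$, which is therefore not a $\gamma$-set;
\item[(2)] a $\pi$-set that is not a $\delta$-set;
\item[(3)] if $\dd=\omega_1$, a $\delta$-set that has no rank.
\end{enumerate}
\end{theorem}

We cannot enumerate the $\cc$ potential witnesses to property $\gamma$ or $\delta$ and defeat them one by one. Instead we enumerate $\pp$ many bounds, and show afterwards that each potential witness is defeated by the point built from one of them. A passage from guessing principles to $\dd=\omega_1$ was recently achieved for maximal almost disjoint families in \cite{PG}; we do not use that result.

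We need the following standard consequence of the method of \cite{GM}.

\begin{lemma}[F.~Galvin--A.~Miller]\label{GM}
Let $\fin\subseteq X'\subseteq X\subseteq\PP(\omega)$ with $|X'|<\pp$, and let $\V$ be an open $\omega$-cover of $X$. There are distinct $W_j\in\V$ and an interval partition $\{I_j:j\in\omega\}$ such that $X'\subseteq\Lim_jW_j$ and $W_j\supseteq\{x\in X:x\cap I_j=\emptyset\}$ for all $j$.
\end{lemma}
\begin{proof}
We may assume that $\V$ is countable. Let $\V'$ be an infinite pseudointersection of the families $\{V\in\V:x\in V\}$, $x\in X'$. If $I_0,\dots,I_{j-1}$ partition $[0,n)$, choose a new $W_j\in\V'$ containing all subsets of $n$. As $W_j$ is open, $I_j=[n,m)$ works for large $m$.
\end{proof}

All parts of Theorem~\ref{main} come from one construction.

\begin{prop}\label{construction}
Assume $(*)$, and let $\nu\colon\pp\to[1,\omega_1]$. There are a set $X\supseteq\fin$ in $\PP(\omega)$ with $|X|\le\pp$, and open $\omega$-covers $\V_\mu$ of $X$ for $\mu<\pp$, such that:
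\begin{enumerate}
\item[(A)] $X$ is a $\pi$-set, and for each open $\omega$-cover $\V$ there is $\alpha<\pp$ such that either $\nu(\alpha)=\omega_1$ or $X\in\rL^{1+\nu(\alpha)}(\V)$;
\item[(B)] if $1\le\zeta<\omega_1$ and $\nu(\beta)\ge\zeta$ for all $\beta\ge\mu$, then $X\notin\rL^\rho(\V_\mu)$ for all $\rho<1+\zeta$.
\end{enumerate}
\end{prop}
\begin{proof}
The case $\lambda=\omega$ of $(*)$ gives $\pp=\dd$. Fix $P_\beta$ and $D_\beta$ from Lemma~\ref{scale}, and recall that $\pp$ is regular. For $1\le\zeta<\omega_1$ put $\nu_\zeta(\beta)=\nu(\beta)$ if $\nu(\beta)<\omega_1$, and $\nu_\zeta(\beta)=\zeta$ otherwise. Call $a\subseteq\omega$ \emph{$\beta$-small} if there are $\zeta$ and $g$ such that $a\cap Y^\beta_s$ is finite for all $s\in B(\nu_\zeta(\beta),g)$. Every $a\subseteq^*Y^\beta_{\langle0\rangle}$ is $\beta$-small, as witnessed by any $g$ with $g(\emptyset)=1$. For a finite $w\subseteq\pp\times\omega^{<\omega}$ put
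\[
G_w=\omega\setminus\bigcup\{Y^\beta_s:(\beta,s)\in w\}.
\]

\smallskip\noindent\emph{The construction.}
For each $\alpha<\pp$, use $(*)$ to fix pointwise cofinal families $\mathcal G_\alpha$ and $\mathcal H_\alpha$, of size at most $\pp$, of functions into $\omega$ with domains $\alpha\times\omega^{<\omega}$ and $\omega\times[\alpha\times\omega^{<\omega}]^{<\omega}$, respectively. We view members of $\mathcal G_\alpha$ as sequences $\langle g_\beta:\beta<\alpha\rangle$. A \emph{request} is a tuple $(\alpha,\zeta,\langle g_\beta:\beta<\alpha\rangle,h)$ with $1\le\zeta<\omega_1$ and with the last two entries in $\mathcal G_\alpha$ and $\mathcal H_\alpha$. With it we associate
\[
R=\{(\beta,s):\beta<\alpha,\ s\in B(\nu_\zeta(\beta),g_\beta)\}.
\]
List all requests in order type $\pp$, with repetitions, so that the $\eta$-th request has $\alpha\le\eta$.

\begin{claim}\label{point}
For the $\eta$-th request there is $a_\eta\subseteq\omega$ such that:
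\begin{enumerate}
\item[(a)] $a_\eta\cap Y^\beta_s$ is finite for all $(\beta,s)\in R$;
\item[(b)] $a_\eta\subseteq^*Y^\beta_{\langle0\rangle}$ whenever $\alpha\le\beta\le\eta$;
\item[(c)] for infinitely many $n$ there are $w\in[R]^{<\omega}$ and $k\ge\max\{n,h(n,w)\}$ with $G_w\cap E^\alpha_k\subseteq a_\eta$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $\Sigma$ be the set of pairs $(n,\sigma)$ such that $\sigma=G_w\cap E^\alpha_k$ for some $w\in[R]^{<\omega}$ and $k\ge\max\{n,h(n,w)\}$. It is countable, since each $\sigma$ is a finite subset of $\omega$. Consider the subsets of $\Sigma$ defined by the conditions
\[
\sigma\cap Y^\beta_s=\emptyset\ \ ((\beta,s)\in R),\qquad\sigma\subseteq Y^\beta_{\langle0\rangle}\ \ (\alpha\le\beta\le\eta),\qquad n\ge m\ \ (m\in\omega).
\]
Any finitely many of them have infinite intersection. Indeed, put the relevant pairs $(\beta,s)$ into $w$, take any large $n$, and then choose a large $k$ by Lemma~\ref{scale}(2). There are fewer than $\pp$ of these sets, so they have an infinite pseudointersection $\Sigma'\subseteq\Sigma$. Put $a_\eta=\bigcup\{\sigma:(n,\sigma)\in\Sigma'\}$.
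\end{proof}

Let $X_\alpha=\fin\cup\{a_\eta:\eta<\alpha\}$ and $X=X_\pp$. By (a) and (b),
\begin{equation}\label{small}
a_\eta\text{ is $\beta$-small for all }\beta\le\eta.
\end{equation}
Let $\V_\mu=\{V_n:n\in D_\mu\}$, where $V_n=\{x\in X:n\notin x\}\neq X$. To see that this is an $\omega$-cover, let $F\subseteq X$ be finite. By (b) and Lemma~\ref{scale}(3), the members of $X_\mu$ are almost disjoint from $D_\mu$. By \eqref{small} and Lemma~\ref{barrier}(1), the other members of $F$ are almost disjoint from a single $Y^\mu_t$. The set $D_\mu\cap Y^\mu_t$ is infinite, and $F\subseteq V_n$ for almost all $n$ in it.

\smallskip\noindent\emph{Proof of} (A).
We use a closing-off argument as in \cite{OT,BSZ}. Let $\V$ be an open $\omega$-cover and put $\alpha_0=0$. Given $\alpha_n$, apply Lemma~\ref{GM} to $X_{\alpha_n}$ to obtain $W^n_j$ and $I^n_j$. Choose $\alpha_{n+1}>\alpha_n$ such that $P_\beta$ dominates $\{I^n_j:j\in\omega\}$ for all $\beta\ge\alpha_{n+1}$. Let $\alpha=\sup_n\alpha_n$.

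For a nonempty $s\in\omega^{<\omega}$ with $s(0)=n$, the set $J_s=\{j:I^n_j\subseteq Y^\alpha_s\}$ is infinite. The set $L_s=\Lim_{j\in J_s}W^n_j$ belongs to $\rL^1(\V)$ and satisfies
\begin{equation}\label{Ls}
L_s\supseteq X_{\alpha_n}\cup\{x\in X:x\cap Y^\alpha_s\text{ is finite}\}.
\end{equation}
Each point of $X$ either lies in $X_{\alpha_n}$ for almost all $n$ or is $\alpha$-small. By Lemma~\ref{barrier}(1) and \eqref{Ls}, every finite subset of $X$ lies in some $L_t$. Hence the countably many infinite families $\{W^{t(0)}_j:j\in J_t,\ j\ge m\}$ witness property $\pi$ for $\V$.

Suppose that $\xi=\nu(\alpha)<\omega_1$. Put $M_s=L_s$ for the leaves of $S_\xi$, and $M_s=\Lim_iM_{s\cat i}$ for its other nodes. By induction, $M_s\in\rL^{1+r}(\V)$ if $s$ has rank $r$. A point of $X_{\alpha_n}$ lies in $M_{\langle i\rangle}$ for all $i\ge n$, and hence in $M_\emptyset$. Now let $x$ be $\alpha$-small, as witnessed by $g$. By \eqref{Ls} and induction on rank, $x\in M_s$ for each $s\in S_\xi$ with $s(i)\ge g(s\res i)$ for all $i<|s|$. In particular $x\in M_\emptyset$. Thus $X=M_\emptyset\in\rL^{1+\xi}(\V)$.

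\smallskip\noindent\emph{Proof of} (B).
Suppose that $X\in\rL^\rho(\V_\mu)$ with $\rho<1+\zeta$. Unfolding the definition, we get a well-founded tree $S$ of rank at most $\rho$ and sets $M_v$, $v\in S$, with the following properties: $M_\emptyset=X$; for a leaf $v$ we have $M_v=V_{n(v)}$ with $n(v)\in D_\mu$; and every other node $v$ has all its immediate successors in $S$, with $M_v=\Lim_iM_{v\cat i}$.

Fix a free ultrafilter $\D$ on $\omega$. For a leaf $v$ let $\U_v$ be the principal ultrafilter at $n(v)$. For other nodes let
\[
\U_v=\{A\subseteq\omega:\{i:A\in\U_{v\cat i}\}\in\D\}.
\]
All these ultrafilters contain $D_\mu$. By induction on rank, if $\U_v$ is principal at $n$, then $M_v\subseteq V_n$. In particular, $\U_\emptyset$ is free.

Call $v$ \emph{terminal} if $\U_v$ is free and $\U_{v\cat i}$ is principal for $\D$-many $i$. For a terminal $v$ let
\[
c_v=\{n:\U_{v\cat i}\text{ is principal at $n$ for some }i\}\in\U_v.
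\]
If $x\cap c_v$ is infinite, then $x\notin M_{v\cat i}$ for infinitely many $i$. Hence
\begin{equation}\label{cv}
x\cap c_v\text{ is finite for all }x\in M_v.
\end{equation}
Let $T$ consist of those $v\in S$ such that $\U_u$ is free for all $u\subseteq v$ and no $u\subsetneq v$ is terminal. The leaves of $T$ are its terminal nodes, and each other node has $\D$-many immediate successors in $T$. No leaf of $S$ is in $T$, so induction gives $1+\operatorname{rank}_T(v)\le\operatorname{rank}_S(v)$ for $v\in T$. Therefore the rank $r$ of $T$ satisfies $r<\zeta$.

By Lemma~\ref{scale}(1), each infinite set meets almost all intervals of $P_\beta$ for all large $\beta$. Closing off in $\omega$ steps, we find $\alpha$ with $\mu\le\alpha<\pp$ such that, for all leaves $v$ of $T$ and all finite $w\subseteq\alpha\times\omega^{<\omega}$,
\begin{equation}\label{closure}
\text{if $c_v\cap G_w$ is infinite, then it meets almost all intervals of $P_\alpha$.}
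\end{equation}
For $\beta<\alpha$ and $v\in T$ put $z_\beta(v)=\bigcup\{s:Y^\beta_s\in\U_v\}\in C$. Then $z_\beta(v)\in[s]$ if and only if $Y^\beta_s\in\U_v$. It follows that these maps satisfy the hypothesis of Lemma~\ref{thin}. Take $T'\subseteq T$ from that lemma.

For each $\beta<\alpha$ there is $g_\beta$ such that
\begin{equation}\label{avoid}
z_\beta[T']\cap[s]=\emptyset\quad\text{for all }s\in B(\nu_\zeta(\beta),g_\beta).
\end{equation}
For $\beta\ge\mu$ this follows from Lemma~\ref{barrier}(2), since $\nu_\zeta(\beta)\ge\zeta\ge r+1$. For $\beta<\mu$, the ultrafilters $\U_v$ with $v\in T$ are free and contain $D_\mu\subseteq^*Y^\beta_{\langle1\rangle}$. So $z_\beta[T']\subseteq[\langle1\rangle]$, and $g_\beta(\emptyset)=2$ suffices. Increasing the $g_\beta$, we may assume that $\langle g_\beta:\beta<\alpha\rangle\in\mathcal G_\alpha$. Let $R$ be the set determined by $\alpha$, $\zeta$ and this sequence.

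Enumerate the leaves of $T'$ as $v_0,v_1,\dots$, allowing repetitions. By \eqref{avoid}, $c_{v_m}\cap G_w\in\U_{v_m}$ for all $m$ and all $w\in[R]^{<\omega}$, so these sets are infinite. By \eqref{closure} there is $h\in\mathcal H_\alpha$ such that
\[
c_{v_m}\cap G_w\cap E^\alpha_k\ne\emptyset\quad\text{whenever }m\le n,\ w\in[R]^{<\omega},\ k\ge h(n,w).
\]
Let $(\alpha,\zeta,\langle g_\beta:\beta<\alpha\rangle,h)$ be the $\eta$-th request. By Claim~\ref{point}(c), $a_\eta\cap c_{v_m}$ is infinite for all $m$. So $a_\eta\notin M_{v_m}$ by \eqref{cv}. Every other node of $T'$ has infinitely many immediate successors in $T'$. By induction on rank, $a_\eta\notin M_v$ for all $v\in T'$. This contradicts $M_\emptyset=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{construction}. For (1), write $\rho=1+\xi$ and let $\nu$ be constantly $\xi$. By (A) the rank is at most $\rho$, and by (B) with $\zeta=\xi$ it is at least $\rho$. For (2), let $\nu$ be constantly $\omega_1$. Then (B) applies to $\V_0$ for every $\zeta$.

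For (3), we have $\pp=\omega_1$, and we let $\nu(\beta)=1+\beta$. By (A), $X$ is a $\delta$-set. By (B) with $\mu=\zeta$, no countable ordinal works for all covers. In each case $X$ is not a $\gamma$-set, so $|X|\ge\pp$ by Lemma~\ref{GM}.
\end{proof}

\begin{corol}
Assume $\pp=\cc$, or $\dd=\omega_1$, or $\diamondsuit(\bb)$. Then there is a $\delta$-set of reals $X$ that is not a $\gamma$-set, so $\cp X$ has the Pytkeev property but is not Fr\'echet--Urysohn. Such sets exist in the Cohen, random, Sacks and Miller models.
\end{corol}

\section{Every $\pi$-set of reals is Hurewicz and Rothberger}\label{S-hur}

A separable metrizable space is \emph{Hurewicz} if for all increasing open covers $\langle O_{k,i}:i\in\omega\rangle$, $k\in\omega$, there is $h\in{}^\omega\omega$ such that each point lies in $O_{k,h(k)}$ for almost all $k$. A space satisfies $\mathrm S_1(\Omega,\Omega)$ if for all open $\omega$-covers $\V_k$, $k\in\omega$, one can choose $W_k\in\V_k$ forming an $\omega$-cover. This is equivalent to all its finite powers being Rothberger \cite{Sa88}.

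B.~Tsaban and L.~Zdomskyy proved that $\pi$-sets are Hurewicz and Rothberger under the additional hypothesis $\mathrm U_{\rm fin}(\OO,\Omega)$ \cite[Theorem~11]{TZ}. They left open the following problem; see \cite[Section~3]{TZ}, \cite[Problem~3.1]{SPM} and \cite[Question~6(3)]{BSZ}.

\begin{problem}[B.~Tsaban--L.~Zdomskyy]
Must a $\pi$-set of reals be Menger? Equivalently, must every $\pi$-set in ${}^\omega\omega$ be non-dominating?
\end{problem}

\begin{theorem}\label{hur}
Every $\pi$-set $X\subseteq2^\omega$ satisfies $\mathrm S_1(\Omega,\Omega)$, and all its finite powers are Hurewicz. In particular, every $\pi$-set in ${}^\omega\omega$ is bounded.
\end{theorem}

For $K\subseteq2^\omega$ write $K\res n=\{x\res n:x\in K\}$. Given $f\in{}^\omega\omega$, call a compact set $K$ \emph{$f$-thin} if $K\res f(k)$ has at most $k$ elements for infinitely many $k$. Covers by unions of a few small sets were used in \cite{GN,ST} to derive strong measure zero. In the next lemma the sets may be arbitrarily small compared with their number.

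\begin{lemma}\label{key}
Let $X\subseteq2^\omega$ be a $\pi$-set and $f\in{}^\omega\omega$. For $k\in\omega$, let $\OO_k$ be a family of open subsets of $2^\omega$ such that every finite subset of $X$ lies in a member of $\OO_k$. Then there are $f$-thin compact sets $K_l$, $l\in\omega$, such that every finite subset of $X$ lies in some $K_l$, and every $K_l$ lies in a member of every $\OO_k$.
\end{lemma}
\begin{proof}
We may assume that $X$ is infinite. For a nonempty $F\subseteq2^n$ let $U_F=\{x\in2^\omega:x\res n\in F\}$. Call $(n,F)$ \emph{admissible} if $n\ge f(|F|)$, $X\not\subseteq U_F$, and $U_F$ lies in a member of $\OO_k$ for each $k\le|F|$. If $H\subseteq X$ is finite and nonempty, then $(n,H\res n)$ is admissible for all large $n$. So the sets $U_F\cap X$ with $(n,F)$ admissible form a clopen $\omega$-cover of $X$.

By property $\pi$, there are infinite sets $A_l$ of admissible pairs such that every finite subset of $X$ lies in one of the compact sets $K'_l=\bigcap\{U_F:(n,F)\in A_l\}$.

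If $|F|$ is unbounded on $A_l$, then $K_l=K'_l$ is $f$-thin and lies in a member of every $\OO_k$. Suppose instead that $|F|\le m$ on $A_l$. There are only finitely many pairs for each $n$, so $n$ is unbounded on $A_l$. Hence $|K'_l|\le m$, and the finite set $K_l=K'_l\cap X$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hur}]
Given open $\omega$-covers $\V_k$, apply Lemma~\ref{key} to the families $\OO_k$ of open $U$ with $U\cap X\in\V_k$. Choose $W_l\in\V_l$ containing $K_l\cap X$. These sets form an $\omega$-cover.

Next, let $\langle O_{k,i}:i\in\omega\rangle$ be increasing covers of $X^m$ by open subsets of $(2^\omega)^m$. Let $\OO_k$ consist of the open $U$ such that $U^m\subseteq O_{k,i}$ for some $i$. If $H\subseteq X$ is finite, then $H^m$ lies in some $O_{k,i}$, so $H$ lies in a member of $\OO_k$. Take $K_l$ from Lemma~\ref{key}, and choose $h(k)$ such that $K_l^m\subseteq O_{k,h(k)}$ for all $l\le k$. Each point of $X^m$ lies in some $K_l^m$, and hence in $O_{k,h(k)}$ for all $k\ge l$.

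For the last assertion, embed ${}^\omega\omega$ into $2^\omega$ and consider the covers $O_{k,i}=\{x:x(k)\le i\}$.
\end{proof}

\begin{corol}
A $\pi$-set $X\subseteq2^\omega$ remains a $\pi$-set after adding a Cohen real.
\end{corol}
\begin{proof}
Let $\langle\dot W_n:n\in\omega\rangle$ name an injectively enumerated clopen $\omega$-cover of $X$. For a condition $p$ and $m\in\omega$, let $\OO_{p,m}$ consist of the clopen $U\subseteq2^\omega$ such that some $q\le p$ forces $U\cap X\subseteq\dot W_n$ for some $n\ge m$. Lemma~\ref{key} applies to these countably many families. By genericity, each resulting set $K_l\cap X$ lies in infinitely many $W_n$. The families $\{W_n:K_l\cap X\subseteq W_n\}$ witness property $\pi$.
\end{proof}

\section{A model of $\pp=\bb$ in which every $\pi$-set is a $\gamma$-set}\label{S-model}

We now show that $\pp=\bb$ cannot replace the assumptions of Theorems~\ref{diamond} and~\ref{main}.

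\begin{theorem}\label{model}
It is consistent with ZFC that $\pp=\bb=\omega_1$ and every space with property $\pi$ has property $\gamma$. In this model there are uncountable $\gamma$-sets of reals, and for every Tychonoff space $X$ the Pytkeev and Fr\'echet--Urysohn properties of $\cp X$ are equivalent.
\end{theorem}

The second sentence follows from the first by \cite{OT} and the characterizations recalled in the introduction.

Call a nonempty $Y\subseteq\PP(\omega)$ \emph{suitable} if it has FUP and all its finite powers are Hurewicz. The Mathias poset $\bM(Y)$ consists of the pairs $(s,H)\in[\omega]^{<\omega}\times[Y]^{<\omega}$. We put $(t,H')\le(s,H)$ if $t$ end-extends $s$, $H'\supseteq H$, and $(t\setminus s)\cap\bigcup H=\emptyset$. This poset is $\sigma$-centered, and it adds a new infinite set almost disjoint from all members of $Y$.

Call a ccc poset \emph{tame} if it has the following two properties. Here $f$, $E$ and $K$ range over the ground model $\GV$, and compact sets are reinterpreted through their trees.
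\begin{enumerate}
\item[(T1)] For each name $\dot g$ for an element of ${}^\omega\omega$ there is $f$ such that, for each infinite $E\subseteq\omega$, it is forced that $\dot g(k)\le f(k)$ for infinitely many $k\in E$.
\item[(T2)] For each name $\dot x$ for an element of $2^\omega$ there is $f$ such that, for each $f$-thin compact $K$, it is forced that $\dot x\in K$ implies $\dot x\in\GV$.
\end{enumerate}
In both conditions $f$ may be replaced by any $f'\ge^*f$. Condition (T1) is a form of being almost ${}^\omega\omega$-bounding. For Mathias forcing with a Hurewicz filter it is due to D.~Chodounsk\'y, D.~Repov\v s and L.~Zdomskyy \cite[Theorem~1.4]{CRZ}, and its preservation in iterations is a standard argument; see \cite[Chapter~6]{BJ}. Condition (T2) will bound the size of $\pi$-sets by a reflection argument. For such bounds in the Miller model see \cite{HSZ}, and for a model without certain strong maximal almost disjoint families of size $\omega_1$ see \cite{BGHR}.

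\begin{lemma}\label{single}
If $Y$ is suitable, then $\bM(Y)$ is tame.
\end{lemma}
\begin{proof}
Fix a stem $s$ and $m\in\omega$. For $\bar y\in Y^m$ put $q_{\bar y}=(s,\{y_i:i<m\})$. Whether $q_{\bar y}$ is compatible with a given condition depends only on finite initial segments of the $y_i$. So for any statement $\varphi$, the set of $\bar y$ such that some extension of $q_{\bar y}$ forces $\varphi$ is open.

(T1) Let $O_{k,i}$ be the set of $\bar y$ such that some extension of $q_{\bar y}$ forces $\dot g(k)\le i$. For each $k$ these sets form an increasing open cover of $Y^m$. The Hurewicz property gives a function $f_{s,m}$. Let $f$ dominate all the $f_{s,m}$. Then, for every condition $q$ and almost all $k$, some extension of $q$ forces $\dot g(k)\le f(k)$. This implies (T1).

(T2) Replacing $\dot x$ by the generic real wherever $\dot x\in\GV$, we may assume that $\dot x$ is forced to be new. Let $T_q$ be the tree of those $t\in2^{<\omega}$ such that some extension of $q$ forces $t\subseteq\dot x$. The sizes of its levels are nondecreasing. They are also unbounded, since otherwise $T_q$ would have finitely many branches, all in $\GV$. So the sets
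\[
O_{k,i}=\{\bar y:|T_{q_{\bar y}}\cap2^i|>k\}
\]
form increasing open covers of $Y^m$. As before, we obtain $f$ such that $|T_q\cap2^{f(k)}|>k$ for every $q$ and almost all $k$. If $q$ forces $\dot x\in K$, then $T_q$ is contained in the tree of $K$, so $K$ is not $f$-thin.
\end{proof}

\begin{lemma}\label{iteration}
A finite support iteration $\bP_\theta$ of tame posets is tame.
\end{lemma}
\begin{proof}
The iteration is ccc. We argue by induction on $\theta$, writing $\GV_\beta$ for the extension by $\bP_\beta$. If $\theta$ has uncountable cofinality, each name for a real is equivalent to a $\bP_\beta$-name for some $\beta<\theta$, and there is nothing to prove. In the other cases we use the following observation.
\begin{quote}
If $f$ witnesses (T1) for $\dot g$, then every $f$-thin $K\in\GV$ is forced to be $\dot g$-thin.
\end{quote}
To see this, apply (T1) to the set $E$ of those $k$ for which $K\res f(k)$ has at most $k$ elements.

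Let $\theta=\beta+1$. Given $\dot g$, take $g'\in\GV_\beta$ witnessing (T1) for the last iterand, and take $f\in\GV$ witnessing (T1) for a $\bP_\beta$-name for $g'$. For an infinite $E\in\GV$, the set $\{k\in E:g'(k)\le f(k)\}$ is infinite and lies in $\GV_\beta$. Hence $g(k)\le g'(k)\le f(k)$ for infinitely many $k\in E$.

Given $\dot x$, take $g'\in\GV_\beta$ witnessing (T2) for the last iterand. By ccc, there is a sequence $\langle x_i:i\in\omega\rangle\in\GV_\beta$ of elements of $2^\omega$ that includes every value $\dot x$ can take in $\GV_\beta$. Let $f\in\GV$ witness (T1) for a name for $g'$ and (T2) for names for all the $x_i$. If $K\in\GV$ is $f$-thin and $x\in K$, then $K$ is $g'$-thin, so $x\in\GV_\beta$. Thus $x=x_i$ for some $i$, and $x\in\GV$.

Now let $\theta=\sup_n\beta_n$, where the $\beta_n<\theta$ increase. Every condition lies in some $\bP_{\beta_n}$. Given $\dot g$, let $g_n\in\GV_{\beta_n}$ assign to $k$ the least value that some condition of the quotient forces on $\dot g(k)$. Let $f$ witness (T1) for all the names $\dot g_n$. Given $p\in\bP_{\beta_n}$ and an infinite $E$, there are arbitrarily large $k\in E$ for which an extension of $p$ in $\bP_{\beta_n}$ forces $\dot g_n(k)\le f(k)$. A further extension in $\bP_\theta$ then forces $\dot g(k)\le f(k)$.

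Given $\dot x$, let $T_n\in\GV_{\beta_n}$ be the tree of those $t$ such that some condition of the quotient forces $t\subseteq\dot x$. If its levels have unbounded size, choose $g_n\in\GV_{\beta_n}$ with $|T_n\cap2^{g_n(k)}|>k$ for all $k$. Otherwise let $\langle x_{n,i}:i\in\omega\rangle\in\GV_{\beta_n}$ list its finitely many branches. Choose the objects not defined by this rule arbitrarily. Let $f$ witness (T1) for all $\dot g_n$ and (T2) for all $\dot x_{n,i}$.

Suppose that $K\in\GV$ is $f$-thin and $x\in K$. The latter is forced by a condition of the generic filter that lies in some $\bP_{\beta_n}$, so $T_n$ is contained in the tree of $K$. Since $K$ is $g_n$-thin, the levels of $T_n$ have bounded size. Thus $x=x_{n,i}$ for some $i$, and $x\in\GV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}]
Over a model of GCH, perform a finite support iteration of length $\omega_2$. At stage $\beta$, a bookkeeping function presents a set $Y_\beta\subseteq\PP(\omega)$ in $\GV_\beta$. We force with $\bM(Y_\beta)$ if $Y_\beta$ is suitable in $\GV_\beta$, and with $\bM(\{\emptyset\})$ otherwise. Each $\GV_\beta$ with $\beta<\omega_2$ satisfies CH and $2^{\omega_1}=\omega_2$. So we can arrange that every subset of $\PP(\omega)$ in such a model is presented at some later stage.

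By Lemmas~\ref{single} and~\ref{iteration}, the iteration is tame, and so is its tail over each $\GV_\beta$. By (T1), the ground model reals remain unbounded. Hence $\pp=\bb=\omega_1$ in the final model, where we now work.

\begin{claim}\label{size}
Every $\pi$-set $Y\subseteq\PP(\omega)$ belongs to $\GV_\beta$ for all sufficiently large $\beta<\omega_2$, and all its finite powers are Hurewicz there.
\end{claim}
\begin{proof}
For each $f$, Lemma~\ref{key} gives a countable cover $\mathcal K_f$ of $Y$ by $f$-thin compact sets. Every real appears at a stage below $\omega_2$, and each such stage has only $\omega_1$ reals. Closing off, we find $\alpha<\omega_2$ of cofinality $\omega_1$ such that the members of $\mathcal K_f$ are coded in $\GV_\alpha$ whenever $f\in\GV_\alpha$.

Given $y\in Y$, take $f\in\GV_\alpha$ witnessing (T2) over $\GV_\alpha$ for a name for $y$. Since $y$ lies in a member of $\mathcal K_f$, we get $y\in\GV_\alpha$. Thus $Y\subseteq\GV_\alpha$, so $|Y|\le\omega_1$. By ccc, $Y\in\GV_\beta$ for all large $\beta<\omega_2$.

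Consider increasing open covers $\langle O_{k,i}:i\in\omega\rangle$, $k\in\omega$, of $Y^m$ in such a $\GV_\beta$. Put $h_{\bar y}(k)=\min\{i:\bar y\in O_{k,i}\}$. By Theorem~\ref{hur}, in the final model some $g$ dominates all the $h_{\bar y}$. Let $f\in\GV_\beta$ witness (T1) over $\GV_\beta$ for a name for $g$. If $E=\{k:h_{\bar y}(k)>f(k)\}\in\GV_\beta$ were infinite, then $g(k)<h_{\bar y}(k)$ would hold infinitely often. So $f$ dominates all the $h_{\bar y}$, and $Y^m$ is Hurewicz in $\GV_\beta$.
\end{proof}

Let $X$ be any space with property $\pi$, and let $\V$ be an open $\omega$-cover of $X$. The clopen sets contained in members of $\V$ form an $\omega$-cover. By property $\pi$, it has a countable $\omega$-subcover $\{U_n:n\in\omega\}$. Let $Y$ be the image of $X$ under the continuous map $x\mapsto\{n:x\notin U_n\}$. Then $Y$ has FUP. It is also a $\pi$-set, since clopen $\omega$-covers of $Y$ pull back to clopen $\omega$-covers of $X$.

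By Claim~\ref{size}, we forced with $\bM(Y)$ at some stage. So there is an infinite set $c$ almost disjoint from all members of $Y$, that is, $X=\Lim_{n\in c}U_n$. Enlarging each $U_n$ to a member of $\V$ gives $X\in\rL^1(\V)$.
\end{proof}

\section{Questions}

Assumption $(*)$ implies $\pp=\dd$, and is equivalent to it when $\pp=\omega_1$. Theorem~\ref{model} rules out $\pp=\bb$, but we could not decide the intermediate case.

\begin{quest}
Does $\pp=\dd$ imply that there is a $\delta$-set that is not a $\gamma$-set?
\end{quest}

The construction from $\diamondsuit(\bb)$ gives only rank $2$.

\begin{quest}
Is there a $\pi$-set that is not a $\delta$-set in the Cohen model, or in the Miller model?
\end{quest}

Theorem~\ref{main}(3) uses a function $\nu\colon\pp\to\omega_1$ tending to $\omega_1$, and no such function exists when $\pp>\omega_1$.

\begin{quest}
Does $\pp>\omega_1$ imply that every $\delta$-set of reals has a rank?
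\end{quest}

\begin{thebibliography}{99}
\bibitem{BSZ} S.~Bardyla, J.~\v Supina, L.~Zdomskyy, \emph{Ideal approach to convergence in functional spaces}, Trans. Amer. Math. Soc. 376 (2023), 8495--8528. Numbering follows arXiv:2111.05049.
\bibitem{BJ} T.~Bartoszy\'nski, H.~Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.
\bibitem{Bl} A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.
\bibitem{BGHR} J.~Brendle, O.~Guzm\'an, M.~Hru\v s\'ak, D.~Raghavan, \emph{Combinatorial properties of MAD families}, arXiv:2206.14936.
\bibitem{CRZ} D.~Chodounsk\'y, D.~Repov\v s, L.~Zdomskyy, \emph{Mathias forcing and combinatorial covering properties of filters}, J. Symb. Log. 80 (2015), 1398--1410; arXiv:1401.2283.
\bibitem{GM} F.~Galvin, A.~W.~Miller, \emph{$\gamma$-sets and other singular sets of real numbers}, Topology Appl. 17 (1984), 145--155.
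\bibitem{GN} J.~Gerlits, Zs.~Nagy, \emph{Some properties of $C(X)$, I}, Topology Appl. 14 (1982), 151--161.
\bibitem{HSZ} V.~Haberl, P.~Szewczak, L.~Zdomskyy, \emph{Concentrated sets and $\gamma$-sets in the Miller model}, arXiv:2310.03864.
\bibitem{MHD} J.~T.~Moore, M.~Hru\v s\'ak, M.~D\v zamonja, \emph{Parametrized $\diamondsuit$ principles}, Trans. Amer. Math. Soc. 356 (2004), 2281--2306.
\bibitem{OT} T.~Orenshtein, B.~Tsaban, \emph{Linear $\sigma$-additivity and some applications}, Trans. Amer. Math. Soc. 363 (2011), 3621--3637.
\bibitem{PG} J.~de J.~Pelayo G\'omez, \emph{$\dd=\omega_1$ implies $\mathfrak a=\omega_1$}, arXiv:2610.00639.
\bibitem{Sa88} M.~Sakai, \emph{Property $C''$ and function spaces}, Proc. Amer. Math. Soc. 104 (1988), 917--919.
\bibitem{Sa03} M.~Sakai, \emph{The Pytkeev property and the Reznichenko property in function spaces}, Note Mat. 22 (2003), 43--52.
\bibitem{Sa06} M.~Sakai, \emph{Special subsets of reals characterizing local properties of function spaces}, in: Selection Principles and Covering Properties in Topology, Quaderni di Matematica 18, 2006, 195--225.
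\bibitem{ST} P.~Simon, B.~Tsaban, \emph{On the Pytkeev property in spaces of continuous functions}, Proc. Amer. Math. Soc. 136 (2008), 1125--1135.
\bibitem{SPM} B.~Tsaban (ed.), \emph{SPM Bulletin 19}, arXiv:math/0612753.
\bibitem{TZ} B.~Tsaban, L.~Zdomskyy, \emph{On the Pytkeev property in spaces of continuous functions (II)}, Houston J. Math. 35 (2009), 563--571; arXiv:math/0701249.
\end{thebibliography}

\end{document}
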